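\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{dsfont}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\1{\mathds{1}}
\DeclareMathOperator*{\LIM}{LIM}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Tilings by rational polygonal sets: a short proof]{A short proof of the periodic tiling conjecture for rational polygonal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C22, 52C23, 03B25}

\begin{abstract}
De Dios Pont, Greb\'ik, Greenfeld and Madrid proved that a rational polygonal set which tiles the plane by translations can do so periodically, that it is decidable whether such a set tiles, and that all of its tilings are weakly periodic. We give a short, self-contained proof of these three statements. A single rounding step replaces their merging, encoding and earthquake arguments. We also do not assume the theorems of Bhattacharya and of Greenfeld and Tao on tilings of $\Z^2$. What is needed of them is proved here, by an argument that uses neither ergodic theory nor equidistribution.
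\end{abstract}

\maketitle

\section{Introduction}

A \emph{tiling} by a bounded measurable set $\Omega\subset\R^d$ is a countable set $T\subset\R^d$ such that almost every point lies in exactly one of the sets $\Omega+t$, $t\in T$. If a tiling exists, $\Omega$ is called a \emph{tile}. According to the \emph{periodic tiling conjecture} \cite{GS,LW}, each tile should have a tiling that is \emph{periodic}, that is, invariant under a lattice of full rank.

This is true on the line \cite{LW} and for topological disks in the plane \cite{GBN,Ken}. It is false in high dimensions \cite{GT22}, and a counterexample in dimension three has been announced \cite{OAI}. The analogue for finite subsets of $\Z^2$ is a theorem of Bhattacharya \cite{BH}; Greenfeld and Tao \cite{GT} gave a second proof and described all tilings of $\Z^2$. In $\R^2$ the conjecture is open. See \cite{DGGM2} for recent progress on axis-parallel polygonal sets.

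\subsection{Rational polygonal tiles}
Following \cite{DGGM}, we call a non-empty bounded open set $\Omega\subset\R^2$ \emph{polygonal} if finitely many segments make up its boundary, and \emph{rational} if, moreover, any two endpoints of these segments differ by a vector in $\Q^2$. No connectedness is assumed. The purpose of this note is to give a simpler proof of the three results of de Dios Pont, Greb\'ik, Greenfeld and Madrid \cite{DGGM}.

\begin{theorem}[Periodicity]\label{thm:ptc}
Every rational polygonal tile has a periodic tiling.
\end{theorem}

\begin{corollary}[Decidability]\label{cor:decide}
It is algorithmically decidable whether a given rational polygonal set is a tile.
\end{corollary}

A set or function is \emph{$h$-periodic} if it is invariant under translation by the vector $h$. A set is \emph{weakly periodic} if it is a finite disjoint union of sets, each of which has a non-zero period.

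\begin{theorem}[Weak periodicity]\label{thm:weak}
Every tiling by a rational polygonal set $\Omega$ is weakly periodic. The periods can be taken from a finite subset of $\Q^2\setminus\{0\}$ that depends only on $\Omega$.
\end{theorem}

\subsection{Outline of the proof}
Rescale $\Omega$ so that its vertices have even coordinates.
\begin{itemize}
\item[(1)] In Section~\ref{sec:round} we move any tiling $T\ni0$ into $\Z^2$ without changing $T\cap2\Z^2$. Thus each piece of $T$ modulo $2\Z^2$ can be read off from an integer tiling.
\item[(2)] In Section~\ref{sec:integer} we show that integer tilings are weakly periodic, with periods that depend only on $\Omega$. We start from the decomposition $\1_A+\sum_j\varphi_j=1$ of \cite{GT}, where each $\varphi_j\geq0$ has a period. One more average shows that each $\varphi_j$ takes \emph{finitely many values}, and then the pigeonhole principle suffices.
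\item[(3)] In Section~\ref{sec:main} we combine (1) and (2). Theorem~\ref{thm:weak} is immediate, and Theorem~\ref{thm:ptc} follows by cutting out a strip and repeating it.
\end{itemize}

\subsection{Relation to earlier proofs}
The proof in \cite{DGGM} splits a tiling into components that can slide, merges these inductively, and encodes $\Omega$ as a jigsaw-like discrete tile. It then quotes \cite[Theorems 1.4 and 1.5]{GT}, whose proofs use Weyl's equidistribution theorem for polynomials. Weak periodicity requires a further analysis of discrete ``earthquakes'' \cite[Section 4]{DGGM}. Of these steps we keep only the first. Lemma~\ref{lem:strips} is a version of the sliding lemma in \cite[Section 2]{DGGM}, and the idea of sliding goes back to Kenyon \cite{Ken}.

Several other ingredients are known, and we include their short proofs. The dilation argument in Lemma~\ref{lem:decomp} comes from \cite{Tij,Sz,BH}, and the lemma itself is a case of \cite[Theorem 1.7]{GT}. Working modulo $1$ and coset by coset, and passing from weakly periodic to periodic tilings, are ideas of \cite{BH,GT}; see also \cite{MSS}. Lemma~\ref{lem:diff} is a variant of a standard differencing argument (compare \cite{KS,GT}), and the algorithm is Wang's \cite{Wang}.

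The two steps that appear to be new are Lemma~\ref{lem:round}, which makes the earthquake analysis unnecessary, and Lemma~\ref{lem:finite}, which does the same for Weyl's theorem. We do not recover the polynomial bounds on periods obtained in \cite{GT}.

\subsection{Notation}
For a countable set $S\subset\R^2$ we put
\[
u_S=\sum_{s\in S}\1_{\Omega+s}.
\]
Identities between such functions are meant almost everywhere, so $T$ is a tiling exactly when $u_T=1$. If $\sum_iu_{S_i}=1$ for countably many sets $S_i$, then the $S_i$ are disjoint and their union is a tiling. For $F,A\subset\Z^2$ we write $F\oplus A=\Z^2$ if the sets $F+a$, $a\in A$, partition $\Z^2$.

Any non-zero integer vector can be made vertical by an element of $GL_2(\Z)$, and such a change of coordinates preserves every lattice $n\Z^2$. By Cramer's rule,
\begin{equation}\label{eq:cramer}
\det(h,h')\,\Z^2\subset\Z h+\Z h'\qquad(h,h'\in\Z^2).
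\end{equation}

\section{Rounding a tiling}\label{sec:round}

Let $\Omega$ be a rational polygonal set, translated so that its vertices are rational. Enclose it in a rational square, and cut the square along the lines that carry the edges of $\Omega$. Each open cell is a rational convex polygon, contained in $\Omega$ or disjoint from it. Triangulate the cells contained in $\Omega$, and dilate by a suitable integer. These operations do not affect our three statements, so \emph{from now on we assume that $\Omega$ is, up to a null set, a finite union of closed triangles with disjoint interiors and with vertices in $2\Z^2$}.

The aim of this section is the following lemma.

\begin{lemma}[Rounding]\label{lem:round}
For every tiling $T$ with $0\in T$ there is a tiling $A\subset\Z^2$ such that $A\cap2\Z^2=T\cap2\Z^2$.
\end{lemma}

We first describe the region covered by each piece of $T$ modulo $2\Z^2$.

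\begin{lemma}[Strips]\label{lem:strips}
Let $T$ be a tiling with $0\in T$ and $T\not\subset2\Z^2$. After a change of coordinates in $GL_2(\Z)$, we have $T\subset2\Z\times\R$, and $u_{T\cap c}$ is invariant under all vertical translations for every coset $c\in\R^2/2\Z^2$.
\end{lemma}

\begin{proof}
By comparing areas, $T$ has finitely many points in each bounded set. So the triangles $\Delta+t$, where $\Delta$ is a triangle of $\Omega$ and $t\in T$, form a locally finite cover of $\R^2$ with disjoint interiors. Give $\Delta+t$ the \emph{color} $t+2\Z^2$, which is also the coset of each of its vertices. Let $L$ be the closed set of points that lie in triangles of two different colors. Each component of $\R^2\setminus L$ has a single color. Since there are at least two colors, $L$ is not empty.

Let $p\in L$, and take an open disk $B$ centered at $p$ that meets only those triangles and edges which contain $p$. A triangle containing $p$ either has $p$ as a vertex or meets $B$ in a half-disk. All triangles of the first kind have the color $p+2\Z^2$, so there is a triangle of the second kind. The opposite half-disk is filled either by one more triangle of the second kind, or by triangles of the first kind. In both cases it has a single color. Hence $L\cap B$ is a diameter of $B$.

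It follows that every segment in $L$ continues in $L$ past its endpoints, and that $L$ is a locally finite union of disjoint, hence parallel, lines. Let $\ell$ be one of them, and choose $p\in\ell$ that is not a vertex of any triangle. The two half-disks at $p$ then belong to two triangles, each with an edge on $\ell$. So $\ell$ is parallel to an integer vector, and it contains a vertex of each of the two adjacent colors.

Change coordinates to make $L$ vertical. Then $u_{T\cap c}$ is the indicator function of the union of the vertical strips (or half-planes) of color $c$. The colors of adjacent strips have the same first coordinate modulo $2$, and one of the colors is $2\Z^2$. Therefore $T\subset2\Z\times\R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
If $T\subset2\Z^2$, take $A=T$. Otherwise use the coordinates of Lemma~\ref{lem:strips}, in which $T$ is the disjoint union of the sets $T_s=T\cap((0,s)+2\Z^2)$, $0\leq s<2$. Translating $T_s$ vertically does not change $u_{T_s}$, so
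\[
A=T_0\cup\bigcup_{0<s<2}\bigl(T_s+(0,1-s)\bigr)
\]
is a tiling. Here $T_0=T\cap2\Z^2$, and all the other sets lie in $(0,1)+2\Z^2$.
\end{proof}

\section{Structure of integer tilings}\label{sec:integer}

In this section we prove the following form of \cite[Theorem 1.4]{GT}.

\begin{proposition}[Integer tilings are weakly periodic]\label{prop:integer}
There are pairwise non-parallel vectors $k_1,\dots,k_m\in\Z^2\setminus\{0\}$, depending only on $\Omega$, such that every tiling $A\subset\Z^2$ has a partition $A=A_1\sqcup\dots\sqcup A_m$ in which $A_j$ is $k_j$-periodic.
\end{proposition}

Fix $x_0\in\Omega$ outside the null set $\partial\Omega+\Z^2$, and let $F=(\Omega-x_0)\cap\Z^2$. This is a finite set containing $0$. Let $A\subset\Z^2$ be a tiling. For $z\in\Z^2$, the function $u_A$ is constant near $x_0+z$, with value $|A\cap(z-F)|$. Thus
\[
F\oplus A=\Z^2,
\]
and this is all that we shall use about $A$. If $F=\{0\}$ then $A=\Z^2$, so we assume $|F|>1$.

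\subsection{Two averages}
Fix a Banach limit $\LIM$. This is a positive, shift-invariant linear functional on bounded real sequences that assigns to each constant sequence its value. Put $q=|F|!$. Choose pairwise non-parallel $h_1,\dots,h_m\in\Z^2\setminus\{0\}$ such that, for each $f\in F\setminus\{0\}$, some $h_j$ is an integer multiple of $qf$. Let $D=\prod_{i<j}|\det(h_i,h_j)|$. None of these choices depends on $A$.

\begin{lemma}[Decomposition]\label{lem:decomp}
There are $h_j$-periodic functions $\varphi_j\colon\Z^2\to[0,1]$ such that
\begin{equation}\label{eq:decomp}
\1_A+\varphi_1+\dots+\varphi_m=1.
\end{equation}
\end{lemma}

\begin{proof}
For $r\geq1$ and $g\colon\Z^2\to\Z$ let $S_rg(x)=\sum_{f\in F}g(x-rf)$. We know that $S_1\1_A=1$. Suppose that $S_r\1_A=1$, and let $p>|F|$ be prime. As $S_r$ is a sum of commuting translation operators, $S_{pr}\equiv S_r^p\pmod p$, and so
\[
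S_{pr}\1_A\equiv S_r^{p-1}1=|F|^{p-1}\equiv1\pmod p.
\]
Since $0\leq S_{pr}\1_A\leq|F|<p$, this gives $S_{pr}\1_A=1$. For $n\geq0$, all prime factors of $1+nq$ exceed $|F|$. Therefore
\[
\1_A(x)+\sum_{f\in F\setminus\{0\}}\1_A(x-f-nqf)=1\qquad(x\in\Z^2,\ n\geq0).
\]
Apply $\LIM_n$. The term indexed by $f$ becomes a non-negative $qf$-periodic function of $x$. Let $\varphi_j$ be the sum of these functions over the $f$ parallel to $h_j$.
\end{proof}

The next lemma is the key point.

\begin{lemma}[Finitely many values]\label{lem:finite}
Each $\varphi_j$ takes at most $D^2+1$ values.
\end{lemma}

\begin{proof}
Let $\psi_j(x)=\sum_{i\neq j}\LIM_n\varphi_i(x+nh_j)$. The $i$-th term is both $h_i$-periodic and $h_j$-periodic, so $\psi_j$ is $D\Z^2$-periodic by \eqref{eq:cramer}. In particular it takes at most $D^2$ values.

Suppose that $\varphi_j(x)>0$. Then $\varphi_j$ is positive on all of $x+\Z h_j$, so by \eqref{eq:decomp} this line misses $A$. Thus \eqref{eq:decomp} reads
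\[
\varphi_j(x)+\sum_{i\neq j}\varphi_i(x+nh_j)=1\qquad(n\in\Z).
\]
Applying $\LIM_n$ gives $\varphi_j(x)=1-\psi_j(x)$.
\end{proof}

\subsection{Pigeonholing}
The following lemma is independent of tilings. We use it here and once more in Section~\ref{sec:main}.

\begin{lemma}[Differencing]\label{lem:diff}
Let $v_1,\dots,v_m\in\Z^2\setminus\{0\}$ be pairwise non-parallel, and let $K\geq1$ be an integer. There is a positive integer $N=N(K,v_1,\dots,v_m)$ with the following property. If $g_1,\dots,g_m$ are functions from $\Z^2$ to an abelian group, each $g_j$ is $v_j$-periodic and takes at most $K$ values, and $\sum_jg_j$ is constant, then each $g_j$ is $N\Z^2$-periodic.
\end{lemma}

\begin{proof}
We use induction on $m$; for $m=1$ take $N=1$. Let $m>1$ and $v=v_m$. The functions $g_j'(x)=g_j(x+v)-g_j(x)$, $j<m$, are $v_j$-periodic, take at most $K^2$ values, and sum to zero. So they are $M\Z^2$-periodic with $M=N(K^2,v_1,\dots,v_{m-1})$. Fix $j<m$. Then
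\[
d(x)=g_j(x+Mv)-g_j(x)=\sum_{i=0}^{M-1}g_j'(x+iv)
\]
is $Mv$-periodic, whence $g_j(x+nMv)=g_j(x)+n\,d(x)$ for all $n\in\Z$. The left side takes at most $K$ values, so $d(x)$ has order at most $K$. Thus $g_j$ has the period $K!\,Mv$ as well as $v_j$. By \eqref{eq:cramer}, $g_1,\dots,g_{m-1}$ are $N\Z^2$-periodic with $N=K!\,M\prod_{j<m}|\det(v_j,v)|$. So is $g_m$, because the sum is constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:integer}]
By \eqref{eq:decomp}, the functions $\varphi_j\bmod1$ sum to zero in $\R/\Z$. By Lemmas~\ref{lem:finite} and~\ref{lem:diff}, they are $N\Z^2$-periodic for some $N$ independent of $A$. We may take $N$ to be a multiple of $D$.

Let $\Gamma$ be a coset of $N\Z^2$. On $\Gamma$, each $\varphi_j$ is constant modulo $1$ and takes values in $[0,1]$. So it is constant there unless it attains the value $1$. At most one of the $\varphi_j$ attains $1$ on $\Gamma$. Indeed, if $\varphi_i(x)=\varphi_j(y)=1$ with $x,y\in\Gamma$ and $i\neq j$, then $x+\Z h_i$ and $y+\Z h_j$ have a common point by \eqref{eq:cramer}, and \eqref{eq:decomp} fails at that point.

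Hence there is an index $j=j(\Gamma)$ such that $\1_A+\varphi_j$ is constant on $\Gamma$, and so $A\cap\Gamma$ is $Nh_j$-periodic. Put $k_j=Nh_j$, and let $A_j$ be the union of the sets $A\cap\Gamma$ with $j(\Gamma)=j$.
\end{proof}

\section{Weak periodicity, periodicity and decidability}\label{sec:main}

Let $k_1,\dots,k_m$ be as in Proposition~\ref{prop:integer}.

\subsection{Weak periodicity}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $T$ be a tiling, and let $R\subset T$ contain one point from each coset of $2\Z^2$ that meets $T$. For $t\in R$, Lemma~\ref{lem:round} gives a tiling $A^t\subset\Z^2$ with $A^t\cap2\Z^2=(T-t)\cap2\Z^2$. Partition it as $A^t=\bigsqcup_jA^t_j$ by Proposition~\ref{prop:integer}. Then the $m$ sets
\[
\bigsqcup_{t\in R}\bigl(t+(A^t_j\cap2\Z^2)\bigr),\qquad j=1,\dots,m,
\]
partition $T$, and the $j$-th of them is $2k_j$-periodic.
\end{proof}

\subsection{Periodicity}

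\begin{proof}[Proof of Theorem~\ref{thm:ptc}]
Translate a tiling so that it contains $0$. Lemma~\ref{lem:round} gives a tiling $A\subset\Z^2$, which we partition as $A=\bigsqcup_jA_j$ by Proposition~\ref{prop:integer}. Define $g_j\colon\Z^2\to L^\infty([0,1]^2)$ by $g_j(z)=u_{A_j}(z+\cdot)$. These functions are $k_j$-periodic and have constant sum. Each takes finitely many values, because $g_j(z)$ depends only on the intersection of $A_j-z$ with the finite set $\Z^2\cap([0,1]^2-\Omega)$. By Lemma~\ref{lem:diff}, each $u_{A_j}$ is $N\Z^2$-periodic for some $N$.

It now suffices to find, for each $j$, a periodic set $A_j'\subset\Z^2$ with $u_{A_j'}=u_{A_j}$. For then $\sum_ju_{A_j'}=1$, so $\bigcup_jA_j'$ is a tiling, and it is invariant under $n\Z^2$ for some $n\geq1$.

Fix $j$, change coordinates in $GL_2(\Z)$ to make $k_j$ vertical, and choose $w$ with $\Omega\subset[-w,w]\times\R$. There are only finitely many $k_j$-periodic subsets of $\Z^2$ in this strip. So there are $a,b\in N\Z$ with $b-a>w$ such that $A_j-(a,0)$ and $A_j-(b,0)$ agree on $[-w,w]\times\R$. Let $A_j'$ be the $(b-a,0)$-periodic set that agrees with $A_j$ on $[a,b)\times\R$. It is also $k_j$-periodic. By the choice of $a$ and $b$, it agrees with $A_j$ on all of $[a-w,b+w]\times\R$. Hence $u_{A_j'}=u_{A_j}$ on $[a,b]\times\R$. Both functions are $(b-a,0)$-periodic, so they agree on $\R^2$.
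\end{proof}

\subsection{Decidability}

\begin{proof}[Proof of Corollary~\ref{cor:decide}]
Triangulate and rescale $\Omega$ as in Section~\ref{sec:round}. For $n=1,2,\dots$, test the following two statements.
\begin{itemize}
\item[(a)] Some $n\Z^2$-periodic set $A\subset\Z^2$ satisfies $u_A=1$ on $[-n,n]^2$.
\item[(b)] No set $A\subset\Z^2$ satisfies $u_A=1$ on $[-n,n]^2$.
\end{itemize}
Only the points of $A$ in the bounded set $[-n,n]^2-\Omega$ affect this equation, so each test is a finite computation with rational triangles. If (a) holds, then $\Omega$ is a tile. If (b) holds, then it is not, by Lemma~\ref{lem:round}.

One of the two statements eventually holds. Indeed, suppose that (b) fails for every $n$. The sets witnessing this have a pointwise convergent subsequence, whose limit is a tiling. The proof of Theorem~\ref{thm:ptc} then gives a periodic tiling inside $\Z^2$, so (a) holds for some $n$.
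\end{proof}

\end{document}
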